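\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\SO}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{A recurrence on chord diagrams for the weight systems\\ of $\GL_N$ and of all metrized Lie algebras}
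\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.~Yang computes the $\GL_N$ weight system by a recurrence that leaves the set of chord diagrams and passes through arbitrary permutations. We give a recurrence that uses chord diagrams only, as the Chmutov--Varchenko recurrence for $\SL_2$ does. It applies to every finite-dimensional metrized Lie algebra, including the exceptional and the nonreductive ones. Besides multiplicativity and the $4$-term relation, it has two rules. One removes leaves. The other says that a determinant made of $d+1$ chords vanishes, where $d$ is the dimension of the Lie algebra. We prove that these rules reduce every diagram with at least $(4d)^{12}$ chords to smaller diagrams. The proof combines Cramer's rule, Cartan's solvability criterion and the Brian\c{c}on--Skoda theorem. We also show that no recurrence with finitely many rules and initial values exists for the universal $\GL$ weight system, or for the Lie superalgebras $\GL_{m|m'}$ with $mm'\ge2$.
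\end{abstract}

\tableofcontents

\section{List of Symbols}

\begin{tabular}{cp{0.78\textwidth}}
$\fg$, $d$ & a metrized Lie algebra and its dimension\\
$w_\fg$ & its weight system, with values in the center $ZU(\fg)$\\
$C$, $\kappa$ & the quadratic Casimir element, and half of its adjoint action\\
$C_1,C_2,\dots$ & the Casimir elements of $\GL_N$\\
$\cA_n$ & the span of diagrams with $n$ chords modulo $4$-term relations\\
$K_n$ & the diagram formed by $n$ pairwise crossing chords\\
$D^{(j)}$ & a chord diagram $D$ with $j$ leaves added at a marked endpoint\\
$V$, $Q$ & the space $\BC^h$ and the tensor $\sum_\alpha e_\alpha\otimes e_\alpha$\\
$\cG$ & the space of connected open Jacobi diagrams with labeled legs\\
$\cR_h$ & its subspace spanned by diagrams with a bubble and by connected $(h+1)$-determinants\\
$u$, $v$, $\ell$ & the numbers of legs, trivalent vertices and loops\\
\end{tabular}

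\section{Introduction}

Finite type knot invariants are described by weight systems, which are functions on chord diagrams subject to the $4$-term relations. Every Lie algebra with a nondegenerate invariant symmetric form provides such a function \cite{BN,Kon}. Its definition is a long sum in the universal enveloping algebra, and one would like to replace this sum with rules that act on the diagrams themselves.

S.~Chmutov and A.~Varchenko \cite{ChV} found such rules for $\SL_2$. They consist of a rule for removing a leaf and several six-term relations, and they express the value on a chord diagram through values on smaller ones. A similar recurrence for the Lie superalgebra $\GL_{1|1}$ is due to J.~Figueroa-O'Farrill, T.~Kimura and A.~Vaintrob \cite{FKV}.

Z.~Yang \cite{Y} pointed out that nothing of this kind was available for $\GL_N$. Following an idea of M.~Kazarian, he extended the $\GL_N$ weight system to all permutations and proved a recurrence on this larger set. The method was then carried over to the general linear superalgebras \cite{Y2} and to the orthogonal, symplectic and orthosymplectic series \cite{KY}; see also \cite{KL,KKLS}. In all these recurrences a single step takes one outside the set of chord diagrams, and all of them rest on the matrix form of a classical algebra.

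In this paper we remove both restrictions. For any metrized Lie algebra of dimension $d$, we write down two relations among the values of its weight system on chord diagrams, the Leaf Rule and the Determinant Rule. Both are elementary. Our main result, Theorem~\ref{th:main}, is that they suffice. Together with multiplicativity and the $4$-term relation, they reduce every diagram with $n\ge(4d)^{12}$ chords to diagrams with fewer chords, and no diagram with more than $n$ chords appears on the way. As far as we know, this is the first finite recurrence on chord diagrams for $\GL_N$ with $N\ge3$, and the first one for an exceptional Lie algebra.

The result is structural, and we do not claim that it is faster in practice than the algorithm of \cite{Y}. The combination of rules that reduces a given diagram is found by solving a linear system that depends only on $d$ and $n$; we have no closed formula for it. The best possible threshold for our rules grows at least linearly in $d$, and we do not determine its exact growth.

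Several tools come from earlier work. Alternating sums over $d+1$ edges go back to Weyl \cite{W}, and A.~Schrijver \cite{S} used them to characterize Lie algebra weight systems on cubic graphs. Describing Jacobi diagrams by Lie words in an invariant symmetric tensor is the point of view of V.~Hinich and A.~Vaintrob \cite{HV}. Our induction on the size of a determinant is modeled on Yu.~Razmyslov's treatment of Capelli identities \cite{R}. The reduction of a metrized Lie algebra by an isotropic ideal is standard, see \cite{MR}.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:rec} states the recurrence and derives it from a spanning theorem for chord diagrams. In Sec.~\ref{sec:kill} we prove a vanishing statement for Lie algebras with zero Killing form, and in Sec.~\ref{sec:loops} we apply it to Jacobi diagrams with many loops. The spanning theorem is proved in Sec.~\ref{sec:span}. Section~\ref{sec:lim} deals with the universal $\GL$ weight system and with superalgebras.

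\section{Definition of Lie algebra weight systems}\label{sec:def}

We work over $\BC$ and follow the conventions of \cite{CDM}. The number of chords of a diagram is its \emph{order}, and its circle is the \emph{Wilson loop}. The space $\cA_n$ is spanned by the chord diagrams of order $n$ modulo the $4$-term relations. Connected sum makes $\bigoplus\cA_n$ a commutative algebra. By a \emph{product} we always mean a product of two diagrams of positive order.

\begin{definition}[Lie algebra weight system]
Let $\fg$ be a \emph{metrized} Lie algebra, that is, a finite-dimensional Lie algebra with a nondegenerate invariant symmetric bilinear form. Let $e_i$ and $e_i^*$ be dual bases. Put $e_i$ and $e_i^*$ at the two ends of each chord of $D$, with a separate index for each chord. Multiply these elements in $U(\fg)$ along the Wilson loop and sum over all indices. The result is denoted by $w_\fg(D)$.
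\end{definition}

The function $w_\fg$ is well defined and multiplicative, takes central values, and satisfies the $4$-term relations \cite{Kon,CDM}. We set
\[
C=\sum_i e_ie_i^*=w_\fg(K_1),\qquad \kappa=\frac12\sum_i\ad e_i\,\ad e_i^*\colon\ \fg\to\fg .
\]

\begin{example}
For $\GL_N$ with the form $\Tr(xy)$, the center is freely generated by the elements $C_k=\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ki_1}$ with $1\le k\le N$. Here $C=C_2$ and $\kappa(y)=Ny-\Tr(y)\,C_1$, the element $C_1$ being the identity matrix.
\end{example}

Jacobi diagrams will appear in the proofs, though not in the recurrence.

\begin{definition}[Jacobi diagram]
A \emph{Jacobi diagram} is a graph with vertices of degrees $1$ and $3$, and with a cyclic order of the half-edges at each trivalent vertex. The univalent vertices, called \emph{legs}, lie on the Wilson loop, and each component of the graph has a leg. The order is half the number of vertices. The number of \emph{loops} of a graph is its first Betti number. The Wilson loop is ignored when we speak of loops or of connectedness.
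\end{definition}

By \cite[Theorem 6]{BN}, the space $\cA_n$ is also the span of the Jacobi diagrams of order $n$ modulo the STU relation, and the antisymmetry and IHX relations hold in it. The STU relation says that interchanging two neighboring legs changes a diagram by the diagram in which these legs are merged into one through a new trivalent vertex.

A \emph{bubble} is a pair of trivalent vertices joined by two edges. By IHX, a bubble inserted into any of the three edges at a vertex gives twice the diagram in which this vertex is replaced with a triangle. Hence \emph{in a connected diagram a bubble can be moved to any edge}.

\section{The recurrence for chord diagrams}\label{sec:rec}

\begin{definition}[leaves]
Let $D$ be a chord diagram with a marked endpoint of one chord. The diagram $D^{(j)}$ is obtained by adding $j$ short nested chords around this endpoint. Each new chord crosses the marked chord and no other.
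\end{definition}

\begin{definition}[determinant]
Among $2n$ points on the Wilson loop choose distinct points $a_1,\dots,a_j,b_1,\dots,b_j$, in any position, and join the other points in pairs. For $\sigma\in S_j$, let $D_\sigma$ be the chord diagram obtained by joining each $a_i$ to $b_{\sigma(i)}$. The sum $\sum_\sigma\sgn(\sigma)D_\sigma$ is a \emph{$j$-determinant} of order $n$.
\end{definition}

\begin{theorem}\label{th:main}
Let $\fg$ be a metrized Lie algebra of dimension $d\ge1$. The weight system $w_\fg$ obeys the following rules.
\begin{itemize}
\item It equals $1$ on the empty diagram, is multiplicative, and satisfies the $4$-term relations.
\item {\rm(\textbf{Leaf Rule})} Let $\mu$ be the minimal polynomial of $\kappa$, let $r\le d$ be its degree, and write $(-1)^r\mu(C-z)=z^r-\sum_{j<r}\mu_jz^j$ with $\mu_j\in\BC[C]$. Then
\[
w_\fg(D^{(r)})=\sum_{j<r}\mu_j\,w_\fg(D^{(j)}).
\]
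For $\GL_N$ a single leaf can be removed:
\begin{equation}\label{eq:leaf}
w_{\GL_N}(D^{(1)})=(C_2-N)\,w_{\GL_N}(D)+C_1^2\,w_{\GL_N}(D'),
\end{equation}
where $D'$ is $D$ without the marked chord.
\item {\rm(\textbf{Determinant Rule})} For every $(d+1)$-determinant,
\[
\sum_{\sigma\in S_{d+1}}\sgn(\sigma)\,w_\fg(D_\sigma)=0 .
\]
\end{itemize}
These rules form a recurrence. If $n\ge(4d)^{12}$, they express the value on any chord diagram of order $n$ as a polynomial in values on chord diagrams of smaller order. Only chord diagrams of order at most $n$ are used in doing so.
\end{theorem}

For a simple Lie algebra, $\kappa$ is a scalar and the Leaf Rule reads $w_\fg(D^{(1)})=(C-\kappa)w_\fg(D)$. The last assertion of the theorem rests on the following statement, in which no Lie algebra is mentioned.

\begin{theorem}\label{th:span}
Let $d\ge1$ and $n\ge(4d)^{12}$. Then $\cA_n$ is spanned by products, by $(d+1)$-determinants, and by diagrams of the form $D^{(d)}$.
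\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}, given Theorem~\ref{th:span}]
Expanding the double commutator in the definition of $\kappa$, we get
\[
\sum_i e_i\,y\,e_i^*=Cy-\kappa(y),\qquad y\in\fg .
\]
Since $C$ is central, adding $j$ leaves replaces the element $y$ at the marked endpoint with $(C-\kappa)^jy$. The Leaf Rule therefore follows from $\mu(\kappa)=0$. For $\GL_N$, one leaf replaces $y$ with $(C_2-N)y+\Tr(y)C_1$. As $\sum_i\Tr(e_i)e_i^*=C_1$, this gives \eqref{eq:leaf}.

In a $(d+1)$-determinant, the tensor placed at $b_1,\dots,b_{d+1}$ is skew-symmetric. It vanishes because $\Lambda^{d+1}\fg=0$.

Finally, expand a diagram of order $n$ as in Theorem~\ref{th:span}. The determinants contribute zero, and the products are handled by multiplicativity. The Leaf Rule, or \eqref{eq:leaf}, applies to the innermost leaves of each $D^{(d)}$. The coefficients $C=w_\fg(K_1)$ and $C_1^2=w_{\GL_N}(K_2)-C_2^2+NC_2$ are themselves polynomials in values of small order.
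\end{proof}

\begin{corollary}
For every metrized Lie algebra of dimension $d$, the algebra generated by all values of $w_\fg$ is generated by the values on diagrams of order less than $(4d)^{12}$.
\end{corollary}

\begin{example}
The rules often work far below the threshold. We have $K_2=K_1^{(1)}$, and a $4$-term relation gives $K_3=2K_2^{(1)}-K_1K_2$. Thus \eqref{eq:leaf} yields
\begin{align*}
w_{\GL_N}(K_2)&=(C_2-N)C_2+C_1^2,\\
w_{\GL_N}(K_3)&=(C_2-2N)\,w_{\GL_N}(K_2)+2C_1^2C_2\\
&=C_2^3+3C_1^2C_2-(3C_2^2+2C_1^2)N+2C_2N^2 .
\end{align*}
These agree with the values found in \cite{Y}.
\end{example}

\section{Lie algebras with zero Killing form}\label{sec:kill}

Up to products, a leaf is the same as a bubble, and a bubble represents the Killing form. So we first study what follows when the Killing form vanishes. We need to do this over rings that may have nilpotent elements.

Let $h\ge1$. Let $V=\BC^h$ carry the standard bilinear form, with orthonormal basis $e_1,\dots,e_h$, and put $Q=\sum_\alpha e_\alpha\otimes e_\alpha$.

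\begin{definition}[contraction]
Take a bracket monomial in $2L$ arguments, each of which occurs once. Apply linear operators, any finite number of times, to some of its subexpressions. Then split the arguments into pairs and substitute $Q$ into each pair. We call the result an \emph{$L$-fold contraction}. Its \emph{length} is the number $2L-1$ of brackets plus the number of operator applications.
\end{definition}

For instance, $\sum_{\alpha,\beta}[Y_1[e_\alpha,e_\beta],[e_\alpha,Y_2e_\beta]]$ is a $2$-fold contraction of length $5$.

We use the Brian\c{c}on--Skoda theorem \cite{BS} in the following form. \emph{If holomorphic germs $F,q_1,\dots,q_j$ at $0\in\BC^\nu$ satisfy $|F|\le\mathrm{const}\cdot(\sum|q_i|)^\nu$, then $F$ belongs to the ideal $(q_1,\dots,q_j)$.} If all of them are homogeneous polynomials, then taking homogeneous components gives the same membership in the polynomial ring.

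\begin{claim}\label{cl:kill}
Let $S$ be a commutative $\BC$-algebra. Suppose that $V\otimes S$ has an $S$-bilinear Lie bracket for which the standard form is invariant and $\sum_\alpha(\ad e_\alpha)^2=0$. Then every $h^4$-fold contraction whose operators are skew-symmetric $S$-linear derivations is zero.
\end{claim}

\begin{proof}
The bracket is given by the alternating form $f(x,y,z)=\langle[x,y],z\rangle$. For $h\le2$ this form is zero, so let $h\ge3$, and put $L=h^4$.

Regard $f\in\Lambda^3V^*$ and the operators $Y_1,\dots,Y_k\in\SO(V)$ as variables, and write $p=(f,Y_1,\dots,Y_k)$. The hypotheses form a system $q(p)=0$ of homogeneous quadratic equations. The map $q$ is $O(V)$-equivariant, and its components are the Jacobi expression in $V^{\otimes4}$, the operator $\sum(\ad e_\alpha)^2$ in $V^{\otimes2}$, and the tensors $Y_i\cdot f$ in $V^{\otimes3}$. A contraction is a homogeneous equivariant polynomial $F(p)$ with values in $V$. We must show that its coordinates lie in the ideal $(q)$.

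\emph{Step 1: the number of variables.} Let $a=\dim\SO(V)$. We may assume $k\ge a$. Both $(q)$ and the span of the coordinates of all $L$-fold contractions are stable under the group $GL_k$ that mixes the $Y_i$. By the Cauchy formula, highest weight vectors for this group involve only $f,Y_1,\dots,Y_a$. Setting the other $Y_i$ equal to zero shows that such a vector in our span is a combination of coordinates of contractions in $Y_1,\dots,Y_a$. So it suffices to take $k=a$. The number of variables is then
\[
\nu=\binom h3+\binom h2^2\le\frac{h^4}4,\qquad\text{whence}\qquad 2L-3\ge6\nu .
\]

\emph{Step 2: the complex zeros of $q$.} Let $q(p)=0$. The Killing form of $V$ equals $\langle\sum(\ad e_\alpha)^2x,y\rangle=0$, so $V$ is solvable by Cartan's criterion. Let $I$ be maximal among the isotropic ideals stable under all the $Y_i$. Then $\fb=I^\perp/I$ is a solvable metrized Lie algebra, on which $\ad V$ and the $Y_i$ act by derivations. Its center is $Z=[\fb,\fb]^\perp$. The subspace $Z\cap[\fb,\fb]$ is isotropic and stable under derivations, so it is zero by the maximality of $I$. Thus $\fb=Z\oplus[\fb,\fb]$. It follows that $[\fb,\fb]$ is perfect, and being solvable it is zero. So $f$ vanishes on $I^\perp\times I^\perp\times I^\perp$. It also vanishes on $I\times I^\perp\times V$, because $I$ is an ideal.

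Use the standard Hermitian norms on all tensor spaces. There is a Hermitian orthogonal decomposition $V=\bar I\oplus V_0\oplus I$, where $\bar I$ is the complex conjugate of $I$ and $V_0=(I\oplus\bar I)^\perp$. Note that $I^\perp=V_0\oplus I$. Give the three summands the weights $1,0,-1$. By the above, $f$ is nonzero only on triples of total weight at least $1$, and the $Y_i$ do not raise weights. For $s>1$, let $g\in O(V)$ act on the summands by $s,1,s^{-1}$. Then
\begin{equation}\label{eq:g}
\|g^{\pm1}\|\le s,\qquad |g\cdot f|\le s^{-1}|f|,\qquad |gY_ig^{-1}|\le|Y_i| ,
\end{equation}
where $\|\cdot\|$ is the operator norm.

\emph{Step 3: an estimate.} Fix $F$. It has degree $2L-1$ in $f$. Let $t$ be its total degree, and put $s=2^t$. Let $B$ be the compact set given by $|f|\le1$, $|Y_i|\le1$. There is $\eta>0$ such that each $p\in B$ with $|q(p)|\le\eta$ lies within distance $s^{-4}$ of a zero of $q$ in $B$. Take the element $g$ attached to that zero. By \eqref{eq:g}, the components of $p$ satisfy $|g\cdot f|\le2/s$ and $|gY_ig^{-1}|\le2$. Hence the point
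\[
p'=\Bigl(\frac s2\,g\cdot f,\ \frac12\,gY_1g^{-1},\ \dots,\ \frac12\,gY_ag^{-1}\Bigr)
\]
lies in $B$. Equivariance and homogeneity give
\[
|q(p')|\le s^6|q(p)|,\qquad |F(p)|\le2^t\,s^{-(2L-1)}\,s\,|F(p')|\le s^{-6\nu}|F(p')| .
\]
If $|q(p)|\le\eta s^{-6j}$ with $j\ge0$, this step can be made $j+1$ times, and therefore $|F(p)|\le s^{-6\nu(j+1)}\max_B|F|$. Taking the largest such $j$, or letting $j\to\infty$ when $q(p)=0$, we get
\[
|F(p)|\le\bigl(|q(p)|/\eta\bigr)^{\nu}\max_B|F| .
\]
This inequality is trivial when $|q(p)|>\eta$, so it holds on all of $B$. The Brian\c{c}on--Skoda theorem completes the proof.
\end{proof}

\section{Jacobi diagrams with many loops}\label{sec:loops}

An alternating sum over arbitrary edges of a Jacobi diagram may detach a part of it from the Wilson loop, and then it does not give a relation among chord diagrams. We therefore allow only alternating sums over edges whose removal keeps the diagram connected.

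\begin{definition}[open diagrams]
An \emph{open diagram} is a connected Jacobi diagram whose legs, instead of lying on the Wilson loop, are labeled by letters of an infinite alphabet. Labels may repeat. The span of open diagrams modulo antisymmetry and IHX is denoted by $\cG$.

Take an open diagram with legs $a_1,\dots,a_j,b_1,\dots,b_j$ and at least one more leg. Glue each $a_i$ to $b_{\sigma(i)}$, and sum over $\sigma\in S_j$ with the signs $\sgn(\sigma)$. The result is a \emph{connected $j$-determinant}. Let $\cR_h\subset\cG$ be spanned by the connected $(h+1)$-determinants and the diagrams containing a bubble.
\end{definition}

The subspace $\cR_h$ is homogeneous with respect to the number of trivalent vertices and the collection of labels. The aim of this section is the following theorem.

\begin{theorem}\label{th:loops}
Let $d,v,M$ be positive integers, and put
\[
s=\lceil v/M\rceil,\qquad \lambda=2d^4M^2+16ds .
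\]
For $0\le h\le d$, every open diagram with at most $v$ trivalent vertices and more than $h\lambda$ loops lies in $\cR_h$.
\end{theorem}

Fix $h\ge1$. Let $\fL$ be the free Lie algebra generated by the alphabet and by $e_1,\dots,e_h$, and let $\fJ$ be its ideal generated by the $e_\alpha$.

Consider an unrooted tree with oriented trivalent vertices whose ends are labeled by generators of $\fL$. We assign to it a \emph{value} in $\cG/\cR_h$. If no end is labeled by a letter of the alphabet, the value is zero. Otherwise, the labels of the form $e_\alpha$ make up a tensor in some $V^{\otimes j}$, which we project equivariantly to the $O(V)$-invariants. By the first fundamental theorem of invariant theory \cite{W}, the projection is a linear combination of products of copies of $Q$, one product for each pairing of these $j$ ends. Glue the ends according to the pairings and take the same linear combination. By the second fundamental theorem \cite{W}, the linear relations among pairings are spanned by $(h+1)\times(h+1)$ determinants. Hence the value is well defined modulo $\cR_h$.

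By antisymmetry and IHX, we may also label ends by arbitrary elements of $\fL$, with a bracket standing for a branching. If a pair of ends carries $Q$, these two ends are simply glued together.

\begin{definition}[null tensors]
A tensor in $\fL^{\otimes j}$ is \emph{null} if the value is zero whenever the tensor is placed at $j$ ends of a tree whose other ends carry arbitrary elements of $\fL$.
\end{definition}

Write $x\cdot\tau$ for the action of $x\in\fL$ on a tensor $\tau$ by the Leibniz rule. Null tensors have the following properties.
\begin{itemize}
\item[(N1)] They are preserved by linear combinations, by permutations of the factors, by tensor multiplication with any tensor, and by applying $\ad x$ to one factor.
\item[(N2)] The tensor $x\cdot Q$ is null. Indeed, after gluing, its two terms differ only in the orientation of one vertex.
\item[(N3)] The element $\sum_\alpha[e_\alpha,[e_\alpha,z]]$ is null, since it produces a bubble.
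\end{itemize}
Let $E=\sum_{\sigma\in S_h}\sgn(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(h)}$. Then
\begin{equation}\label{eq:EE}
E\otimes E=\sum_{\sigma\in S_h}\sgn(\sigma)\prod_{i=1}^hQ_{i,\,h+\sigma(i)},
\end{equation}
where the subscripts show the positions occupied by each copy of $Q$. Thus placing $E\otimes E$ at $2h$ ends closes them up into an $h$-determinant.

\begin{claim}\label{cl:null}
Let $z\in\fL$ be an $h^4$-fold contraction of length at most $t$, with operators of the form $\ad x$, $x\in\fL$. Then $z\otimes(E\otimes E)^{\otimes(t+1)}$ is null.
\end{claim}

\begin{proof}
\emph{Step 1: Cramer's rule.} For $y\in\fJ$, let $\Phi(y)$ be the alternation of $y\otimes E\otimes E$ over its first $h+1$ factors. We claim that $\Phi(y)$ is null. First, $\Phi(e_\alpha)=0$, since $\Lambda^{h+1}V=0$. Next, $x\cdot\Phi(y)-\Phi([x,y])$ is the alternation of $y\otimes x\cdot(E\otimes E)$, which is null by \eqref{eq:EE}, (N1) and (N2). So if $\Phi(y)$ is null, then so is $\Phi([x,y])$, and the assertion follows.

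\emph{Step 2: a ring of coefficients.} Put $j=2t+2$ and $U=\BC^{hj+1}$, and let $P$ be the symmetric algebra of $\fL\otimes U$. For $y\in\fL$, let $y^{(i)}\in P$ be the tensor product of $y$ with the $i$th basis vector of $U$. The \emph{coordinates} of a tensor $y_1\otimes\dots\otimes y_k$ are the products $y_1^{(i_1)}\cdots y_k^{(i_k)}$, and we extend this notion by linearity. By (N1), the coordinates of all null tensors span an ideal $\fa\subset P$. This ideal is stable under $GL(U)$.

Let $\Delta=\det(e_\alpha^{(i)})_{1\le\alpha,i\le h}$, and let $c_\alpha(y)$ be this determinant with $e_\alpha$ replaced by $y$. Set
\[
S=P/\{\varphi\in P:\ \Delta\varphi\in\fa\},\qquad c(y)=\sum_\alpha e_\alpha\otimes c_\alpha(y)\in V\otimes S .
\]
Note that $c(e_\alpha)=\Delta e_\alpha$. Also, $c_\alpha(y)$ is a linear combination of $y^{(1)},\dots,y^{(h)}$ whose coefficients lie in $P$ and do not depend on $y$.

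Up to a nonzero constant, the coordinate of $\Phi(y)$ with indices $(i,1,\dots,h,1,\dots,h)$ equals
\[
\Delta\Bigl(\Delta y^{(i)}-\sum_\alpha c_\alpha(y)e_\alpha^{(i)}\Bigr).
\]
We may also apply $\ad x$ to the first factor of $\Phi(y)$ before taking this coordinate. Hence, for $y\in\fJ$ and $x\in\fL$, the following identities hold in $S$:
\begin{equation}\label{eq:cramer}
\Delta\,y^{(i)}=\sum_\alpha c_\alpha(y)\,e_\alpha^{(i)},\qquad
\Delta\,[x,y]^{(i)}=\sum_\alpha c_\alpha(y)\,[x,e_\alpha]^{(i)} .
\end{equation}
Define operators $Y_x$ and a skew-symmetric bracket on $V\otimes S$ by
\[
Y_xe_\alpha=c([x,e_\alpha]),\qquad\{e_\alpha,e_\beta\}=c([e_\alpha,e_\beta]).
\]
For $y,y'\in\fJ$, the second identity in \eqref{eq:cramer} gives, in turn,
\begin{equation}\label{eq:hom}
\begin{gathered}
\Delta\,c([x,y])=Y_xc(y),\qquad\Delta\,c([e_\alpha,y])=\{e_\alpha,c(y)\},\\
\Delta^2c([y,y'])=\{c(y),c(y')\}.
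\end{gathered}
\end{equation}

\emph{Step 3: the hypotheses of Claim~\ref{cl:kill}.} Applying $c_\beta\otimes c_\gamma$ to the null tensor $x\cdot Q$ gives
\[
\Delta\bigl(c_\beta([x,e_\gamma])+c_\gamma([x,e_\beta])\bigr)\in\fa .
\]
So $Y_x$ is skew-symmetric over $S$. By \eqref{eq:hom} and the Jacobi identity in $\fL$,
\[
Y_x\{e_\alpha,e_\beta\}=\Delta\,c([x,[e_\alpha,e_\beta]])=\{Y_xe_\alpha,e_\beta\}+\{e_\alpha,Y_xe_\beta\},
\]
so $Y_x$ is a derivation. Since $Y_{e_\alpha}=\{e_\alpha,\cdot\}$, it follows that $\{\cdot,\cdot\}$ is a Lie bracket and that the standard form is invariant. Finally, by (N3),
\[
\sum_\alpha\{e_\alpha,\{e_\alpha,e_\beta\}\}=\Delta\,c\Bigl(\sum_\alpha[e_\alpha,[e_\alpha,e_\beta]]\Bigr)=0 .
\]

Now apply \eqref{eq:hom} at each bracket and each operator of $z$. We find that $\Delta^{2t}c(z)$ is a power of $\Delta$ times the corresponding contraction in $V\otimes S$. That contraction vanishes by Claim~\ref{cl:kill}. By the first identity in \eqref{eq:cramer}, $\Delta^{2t+1}z^{(i)}=0$ in $S$. In other words, $\Delta^jz^{(i)}\in\fa$ for all $i$.

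\emph{Step 4: return to tensors.} The elements $\varphi\in P$ such that $\varphi z^{(i)}\in\fa$ for all $i$ form a $GL(U)$-submodule, and it contains $\Delta^j$. The products of $j$ maximal minors of the $h\times(hj+1)$ matrix $(e_\alpha^{(i)})$ span an irreducible $GL(U)$-module \cite[\S\S8.1--8.2]{F}. So all these products lie in our submodule. In particular, $\fa$ contains the coordinate of $z\otimes E^{\otimes j}$ with indices $(1,2,\dots,hj+1)$.

Taking the coordinate with these indices identifies $\fL^{\otimes(hj+1)}$ with the weight space of $P$ of weight $(1,\dots,1)$. Since null tensors are stable under permutations, the part of $\fa$ of this weight corresponds exactly to the null tensors. Hence $z\otimes E^{\otimes j}$ is null.
\end{proof}

To use Claim~\ref{cl:null}, we need a small part of the diagram that has many loops, and a disjoint connected part that keeps nearly all the other loops.

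\begin{claim}\label{cl:graph}
Let $v,M,L$ be positive integers and let $s=\lceil v/M\rceil$. Let $G$ be a connected multigraph with at most $v$ vertices, all of degree at most $3$, and with $\ell>(L+1)M^2+12s$ loops. Then $G$ has a connected induced subgraph $T$, with fewer than $4s$ vertices and at least $L$ loops, such that some component $H$ of $G-T$ has at least $\ell-(L+1)M^2-12s$ loops.
\end{claim}

\begin{proof}
Choose a spanning tree and root it at an end, so that each vertex has at most two children. Repeatedly cut off a minimal branch with at least $s$ vertices. Such a branch has fewer than $2s$ vertices. Together with the final remainder, this splits $G$ into at most $M$ connected \emph{parts}, each with fewer than $2s$ vertices.

There are $\ell$ edges outside the spanning tree. Call an unordered pair of parts, possibly equal, \emph{heavy} if more than $L$ of these edges join its members. The union of a heavy pair induces a connected subgraph with fewer than $4s$ vertices and at least $L$ loops. The other pairs account for at most $LM^2$ of the $\ell$ edges, so heavy pairs exist.

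Choose a maximal family of heavy pairs with disjoint unions, and contract each of these unions to a point. In the resulting graph take a minimal tree that contains all these points. Let $T$ be the union corresponding to an end of this tree, or to its only vertex. Then the other members of the family, if there are any, lie in a single component $H$ of $G-T$.

A heavy pair disjoint from $T$ meets another member of the family, and so it lies in $H$. At most $12s$ edges meet $T$. Hence at least $\ell-LM^2-12s>0$ edges outside the spanning tree lie in $H$; in particular, $H$ exists. As $H$ is a union of at most $M$ parts, it has at least $\ell-LM^2-12s-M$ loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loops}]
We use induction on $h$. A diagram with at least one loop is a connected $1$-determinant, which settles the case $h=0$.

Let $h\ge1$, and let $\Gamma$ have more than $h\lambda$ loops. Apply Claim~\ref{cl:graph} with $L=h^4$ to the graph induced on the trivalent vertices of $\Gamma$. Let $t<4s$ be the number of vertices of $T$. The number of loops of $H$ exceeds
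\[
h\lambda-2d^4M^2-12s\ \ge\ (h-1)\lambda+4ds\ \ge\ (h-1)\lambda+ht .
\]

Regard $H$ as an open diagram, with distinct labels on the edges that leave it. By the induction hypothesis, it is a combination of diagrams with a bubble and of connected $h$-determinants. Each of these determinants comes from an open diagram with the same number of trivalent vertices, $2h$ more legs and $h$ fewer loops. Give the new legs new labels and apply the hypothesis again. By the above inequality, the hypothesis can be applied $t+1$ times in all.

Thus, modulo diagrams with a bubble, $\Gamma$ is a combination of elements $\Gamma'$ of the following kind. The subgraph $H$ is replaced with a connected diagram $H'$ that has $t+1$ additional groups of $2h$ legs, and each group is closed up into an $h$-determinant. It remains to show that $\Gamma'\in\cR_h$.

The part of $\Gamma$ outside $H$ and its legs is connected and contains $T$. Choose a spanning tree of this part that extends a spanning tree of $T$. Choose also a spanning tree of $H'$, and one edge $\varepsilon$ joining $H'$ to $T$. Cut every other edge and place $Q$ at its two new ends. Place $E\otimes E$ at each additional group of legs. By \eqref{eq:EE}, the value of the resulting tree is $\Gamma'$.

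Select $h^4$ of the cut edges inside $T$. Expand all the other copies of $Q$ as sums, and consider one term. The branch on the side of $\varepsilon$ that contains $T$ is then an element $z\in\fL$. The paths from $\varepsilon$ to the $2h^4$ selected ends pass only through vertices of $T$. Each of these vertices either brackets two branches that contain selected ends, or applies an operator $\ad x$ to one such branch. So, up to sign, $z$ is an $h^4$-fold contraction of length at most $t$. The $t+1$ copies of $E\otimes E$ lie on the other side of $\varepsilon$. By Claim~\ref{cl:null}, the term has value zero in $\cG/\cR_h$.
\end{proof}

\section{Proof of the spanning theorem}\label{sec:span}

Let $n>d$, and let $\cN\subset\cA_n$ be the span of the products, the $(d+1)$-determinants and the diagrams $D^{(d)}$.

\begin{claim}\label{cl:stu}
The following elements of order $n$ belong to $\cN$.
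\begin{enumerate}
\item The alternating sum obtained by cutting $d+1$ edges of a Jacobi diagram and regluing the ends $a_i$, $b_i$ by all permutations, provided that every component of the cut diagram has a leg on the Wilson loop.
\item A connected Jacobi diagram with at least two legs that has a chain of $d$ bubbles next to one of its legs.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that some edges of a Jacobi diagram have been cut and that every component still has a leg. As long as there is a trivalent vertex, there is one adjacent to a leg. The STU relation removes it, and in both resulting terms every component again has a leg. In the end no trivalent vertices remain, and each cut end is joined directly to the Wilson loop. This expansion is valid whatever is later glued to the cut ends. This proves~1.

For 2, cut the edge between the chain and the rest of the diagram, and expand the rest in the same way. We obtain chord diagrams $D$ with a chain of $d$ bubbles inserted into one chord. Two applications of STU turn the bubble nearest to the Wilson loop into $\pm2$ times a leaf, plus two terms that have an isolated chord and hence are products. After doing this $d$ times we get $\pm2^dD^{(d)}$ modulo products.
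\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:span}]
Let $\Gamma$ be a Jacobi diagram of order $n\ge(4d)^{12}$, with $u$ legs, $v$ trivalent vertices and $\ell$ loops. We prove that $\Gamma\in\cN$ by induction on $u$.

If $u=1$, then STU writes $\Gamma$ as a difference of two diagrams with two legs. They differ by a rotation of the Wilson loop, so $\Gamma=0$.

Let $u\ge2$. By STU and the induction hypothesis, the class modulo $\cN$ of a diagram with $u$ legs does not depend on the order of its legs. In particular, a disconnected diagram with $u$ legs is congruent to a product, and so lies in $\cN$. If two legs of $\Gamma$ are adjacent to the same vertex, then antisymmetry gives $\Gamma\equiv-\Gamma$. We may therefore assume that $\Gamma$ is connected and that each trivalent vertex is adjacent to at most one leg. Then $u\le v$, and so $v\ge n$. Call a trivalent vertex \emph{outer} if it is adjacent to a leg.

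\emph{Case 1: there is a path $x_0,x_1,\dots,x_{d+1}$ of distinct outer vertices.} By antisymmetry we may orient these vertices alike along the path. Cut the $d+1$ edges of the path. Every component now contains some $x_i$, and hence a leg. By Claim~\ref{cl:stu}, the alternating sum over all ways to reglue the outgoing ends of $x_0,\dots,x_d$ to the incoming ends of $x_1,\dots,x_{d+1}$ lies in $\cN$.

Each term of this sum has a path from $x_0$ to $x_{d+1}$, and the $x_i$ that are not on this path form separate cycles. A term with such a cycle is disconnected, so it lies in $\cN$. The remaining $d!$ terms differ from $\Gamma$ only in the order of the legs. They all have the same sign, because they correspond to the cyclic permutations of length $d+1$ once $x_0$ is identified with $x_{d+1}$. Hence $d!\,\Gamma\in\cN$.

\emph{Case 2: there is no such path.} Delete the legs. The remaining graph has vertices of degrees $2$ and $3$, and it is not a cycle, since $v\ge d+2$. So it has $2(\ell-1)$ vertices of degree $3$, joined by $3(\ell-1)$ chains with at most $d+1$ outer vertices each. Thus
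\[
v\le(3d+5)(\ell-1)<8d\ell .
\]
Take $M=256d^3$ in Theorem~\ref{th:loops}. Since $s\le v/M+1$ and $v\ge2^{24}d^{12}$, we have
\[
d\lambda+d\ \le\ 2^{17}d^{11}+\frac{v}{16d}+16d^2+d\ \le\ \frac v{8d}\ <\ \ell .
\]

Label the legs of $\Gamma$ by their positions on the Wilson loop, and fix one of them. By Theorem~\ref{th:loops} with $h=d$, the diagram $\Gamma$ is a combination of connected $(d+1)$-determinants and of diagrams with a bubble. In each of the latter, move the bubble next to the fixed leg. The rest of that diagram has $\ell-1$ loops and fewer than $v$ trivalent vertices, so the theorem applies to it again. After $d$ such steps, $\Gamma$ is expressed through connected $(d+1)$-determinants and connected diagrams with a chain of $d$ bubbles next to the fixed leg. All of these lie in $\cN$ by Claim~\ref{cl:stu}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{The universal $\GL$ weight system and superalgebras}\label{sec:lim}

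The recurrence on permutations holds for all $N$ at once and defines the universal weight system $w_\GL$, with values in $\BC[N,C_1,C_2,\dots]$ \cite{Y}. It also computes the weight system of $\GL_{m|m'}$ with the supertrace form \cite{Y2}. In these settings it uses infinitely many initial values $C_k$. We show that no finite list can replace them.

By a \emph{finite recurrence} we mean a system of rules as in Theorem~\ref{th:main}. The rules have finitely many coefficients, taken from the ring in which the weight system has its values. They express every value of sufficiently large order as a polynomial, over $\BC$, in these coefficients and in values of smaller order. If a finite recurrence exists, then all the values lie in a finitely generated subalgebra of that ring.

\begin{theorem}\label{th:lim}
\leavevmode
\begin{enumerate}
\item The weight system $w_\GL$ has no finite recurrence.
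\item For even $n$ with $4\le n\le d$, the conclusion of Theorem~\ref{th:span} is false, even if all diagrams $D^{(1)}$ are added to the spanning set.
\item For $mm'\ge2$, the weight system of $\GL_{m|m'}$, with values in $ZU(\GL_{m|m'})$, has no finite recurrence.
\end{enumerate}
\end{theorem}

\begin{proof}
For even $n$, consider the wheel, which is a cycle of $n$ trivalent vertices with one leg at each. It has order $n$. Its value has degree at most $n$ in the enveloping algebra, and its symbol of degree $n$ is the trace, or the supertrace, of $(\ad X)^n$.

For $\GL_N$ this symbol is
\[
\sum_{k=0}^n(-1)^k\binom nk\Tr X^k\,\Tr X^{n-k},
\]
and it contains the term $2N\Tr X^n$. For $N\ge n$, the symbols $\Tr X,\dots,\Tr X^n$ of $C_1,\dots,C_n$ are algebraically independent. So the value on the wheel is not in $\BC[C_1,\dots,C_{n-1}]$. This proves~1.

For $n\ge4$, the values of order less than $n$ lie in $\BC[C_1,\dots,C_{n-1}]$, see \cite{Y}. By multiplicativity and \eqref{eq:leaf}, so do the values on products and on diagrams $D^{(1)}$ of order $n$. There are no $(d+1)$-determinants of order $n\le d$, and 2 follows.

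For 3, the Harish-Chandra isomorphism identifies $ZU(\GL_{m|m'})$ with the algebra generated by the power sums $p_k=\sum_i\epsilon_ix_i^k$ in suitably shifted coordinates \cite[Chapter~2]{CW}, \cite{St}. Here $\epsilon_i=1$ for $m$ indices and $\epsilon_i=-1$ for $m'$ indices. A finitely generated subalgebra is contained in some graded algebra $\BC[p_1,\dots,p_k]$. If this algebra contained the value on the wheel, it would also contain its leading term
\[
\omega_n=\sum_{i,j}\epsilon_i\epsilon_j(x_i-x_j)^n .
\]
Number the variables so that $\epsilon_1=1$ and $\epsilon_2=-1$. Differentiate with respect to $x_1$, and then set $x_1=x_2=z$. On this locus the power sums do not depend on $z$. So every element of $\BC[p_1,\dots,p_k]$ gives a polynomial of degree less than $k$ in $z$. On the other hand, $\omega_n$ gives
\[
2n\sum_{j\ge3}\epsilon_j(z-x_j)^{n-1}.
\]
The sum is nonempty because $m+m'\ge3$, and its coefficient of $z^{n-2}$ is a nonzero linear form. For $n\ge k+2$ this is a contradiction.
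\end{proof}

\begin{remark}
The case $mm'=0$ is covered by Theorem~\ref{th:main}, and the case $mm'=1$ by \cite{FKV}. Thus $\GL_{1|1}$ is the only general linear superalgebra with nonzero odd part whose weight system has a finite recurrence.
\end{remark}

\end{document}
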